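# Every topos with enough points is the topos of a free Hilbert space action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butz–Moerdijk and Forssell represent the classifying topos of a geometric theory with enough models by a topological groupoid. We prove that this groupoid can always be a free action of the additive group of a Hilbert space on a Tychonoff space, and that the space itself computes the cohomology of the topos. For countable theories the group is ℓ² and the space is Polish. We also prove Forssell's syntax–semantics duality with Hilbert space actions in place of groupoids, with a necessary and sufficient intrinsic description of the semantic side.

## 1. Introduction

Write $\mathbf{Set}[T]$ for the classifying topos of a geometric theory $T$. Write $\mathrm{Sh}_G(X)$ for the topos of equivariant sheaves of a continuous action of a topological group $G$ on a space $X$. A theory has *enough models* if every geometric sequent true in all its set models is provable. It is *countable* if it has a countable signature and countably many axioms. Countable theories have enough models [MR, §6.2].

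### Previous results

- Butz and Moerdijk [BM1] proved that every topos with enough points is the topos of an open topological groupoid. In [BM2] they showed that its cohomology is that of a topological space, which is not Hausdorff in general. The localic antecedents are due to Joyal–Tierney [JT] and Joyal–Moerdijk [JM].
- Forssell [F], building on work with Awodey [AF], represented $\mathbf{Set}[T]$ by a groupoid of indexed models. He obtained a duality between single-sorted theories and groupoids over a fixed groupoid of sets. His conditions on the groupoids are sufficient for the unit to be a Morita equivalence.
- Wrigley characterised the groupoids of models that represent a theory [W1], and described topoi with enough points as a localisation of étale-complete topological groupoids [W2]. Chen [C2] proved a 2-categorical duality between countable theories and open non-Archimedean quasi-Polish groupoids. Manuell and Wrigley [MW] established a universal property of the localic groupoid of models.
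- Representations by *group actions* are known for special classes, such as certain atomic topoi [Ca] and presheaves on certain monoids [He]. Chen [C1] replaces open Polish groupoids by group actions up to Borel equivalence, which does not preserve the topos.

The topological groupoids that these works construct for a general theory are not Hausdorff, have nontrivial isotropy, and are not given by group actions. We remove all three features at once.

### New results

Fix an infinite cardinal $\kappa$. Let $\mathbb H$ be the additive group of the real Hilbert space $\ell^2(\kappa)$, with the norm topology.

**Theorem A (representation).** *Let $T$ be a geometric theory with enough models, in a signature of size at most $\kappa$. There is a Tychonoff space $X_T$ of weight at most $\kappa$, with a free continuous action of $\mathbb H$, such that:*

1. *$\mathbf{Set}[T]\simeq \mathrm{Sh}_{\mathbb H}(X_T)$.*
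2. *The forgetful functor to $\mathrm{Sh}(X_T)$ is fully faithful, and $H^n(\mathbf{Set}[T],\mathcal F)\cong H^n(X_T,\mathcal F)$ for every abelian group object $\mathcal F$ and every $n$.*
3. *If $T$ is countable and $\kappa=\aleph_0$, then $X_T$ is Polish.*

*Moreover, every geometric morphism between topoi with enough points is, for large enough $\kappa$, induced by an equivariant map between two such spaces.*

Action groupoids are open, so this strengthens the existence theorems of [BM1], [BM2] and [F]. To my knowledge, even representability by some action of some topological group was not known in this generality.

For the empty single-sorted theory, our construction gives a translation-invariant space $B$ of 1-Lipschitz functions $d:\mathbb H\to[0,1]$. The generic object has stalk $\pi_0\{d>0\}$ at $d$. This space takes the place of Forssell's groupoid of sets.

Let $\mathbf{Th}$ be the category of single-sorted geometric theories and sort-preserving interpretations, as in [F]. Let $\mathbf{Th}_\kappa$ be its full subcategory of theories with enough models of size at most $\kappa$. An equivariant map is a *Morita equivalence* if it induces an equivalence of topoi.

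**Theorem B (duality).** *There is an adjunction $\mathrm{Form}\dashv\mathrm{Mod}$ between $\mathbb H$-spaces over $B$ and $\mathbf{Th}^{\rm op}$. For $T\in\mathbf{Th}_\kappa$ the counit is an isomorphism and $\mathrm{Sh}_{\mathbb H}(\mathrm{Mod}\,T)\simeq\mathbf{Set}[T]$. The unit at $p:Y\to B$ is a Morita equivalence if and only if the following holds.*

> **(S)** *For every open $V\subseteq Y$ and $y\in V$, there are an open $U$ with $y\in U\subseteq V$ and vectors $h_1,\dots,h_n$, with $p(z)(h_j)>0$ for all $z\in U$ and all $j$, having this property. If $z,gz\in U$ and each $h_j$ lies in the same component of $\{p(z)>0\}$ as $h_j+g$, then $0$ and $g$ lie in the same component of $\{k\in\mathbb H: kz\in V\}$.*

*The adjunction restricts to one between $\mathbf{Th}_\kappa^{\rm op}$ and the spaces satisfying (S), with counits isomorphisms and units Morita equivalences.*

Unlike $X_T$, the functorial space $\mathrm{Mod}\,T$ need not be Hausdorff.

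**Theorem C (sharpness).**

1. *A topos classifies a countable theory if and only if it is equivalent to $\mathrm{Sh}_{\ell^2}(X)$ for a Polish $\ell^2$-space $X$.*
2. *The object classifier is not of the form $\mathrm{Sh}_G(X)$ if $G$ has a neighbourhood basis of open subgroups at the identity.*
3. *Nor is it of this form if $G$ is locally compact Hausdorff and acts freely on a Hausdorff space $X$.*
4. *In Theorem A the space cannot in general be metrizable, whatever the group.*

**Method.** We encode a model by Lipschitz functions on $\mathbb H$, its elements being the components of their positivity sets. We keep only those functions for which every consistent finite pattern occurs approximately, at a weakly contractible set of positions. Infinite dimension gives the room to construct such functions.

The use of contractible spaces of enumerations goes back to [JM] and [BM2]. Translation on Lipschitz functions is familiar from Bebutov–Kakutani embedding theorems (see [JiT]). Our genericity condition is inspired by Hjorth's turbulence [Hj].

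## 2. Recognising the classifying topos

We identify sheaves with étale spaces. Subobjects of an equivariant sheaf are its invariant open subsets. The first lemma is standard; compare [F, §3].

**Lemma 1.** *Let $A$ be a $T$-model in a Grothendieck topos $\mathcal E$. Its classifying morphism $\mathcal E\to\mathbf{Set}[T]$ is an equivalence if and only if:*

- *(a) every geometric sequent true in $A$ is provable in $T$;*
- *(b) every subobject of a finite product of sorts is the interpretation $[\![\varphi]\!]$ of a geometric formula;*
- *(c) the objects $[\![\varphi]\!]$ generate $\mathcal E$.*

*Proof.* The universal model has these properties [J, D3.1]. Conversely, (a) and (b), applied to graphs, show that the syntactic category embeds fully and faithfully in $\mathcal E$. By (a), its covers are exactly the families that become jointly epimorphic. Now (c) and the comparison lemma [J, C2.2.16] apply. ∎

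Let $Y$ be an $\mathbb H$-space and $V\subseteq Y$ open. Put $V^y=\{g:gy\in V\}$, an open subset of $\mathbb H$. Define
$$L_V=\coprod_{y\in Y}\pi_0(V^y).$$
For $h\in V^y$, let $\sigma_h(y)\in L_V$ be the component of $h$. Let $\mathbb H$ act by $g\,\sigma_h(y)=\sigma_{h-g}(gy)$.

**Lemma 2.** *The sections $\sigma_h$ make $L_V$ an equivariant sheaf. For any section $s$ over $V$ of an equivariant sheaf $\mathcal F$, there is a morphism $\hat s:L_V\to\mathcal F$ with $\hat s\sigma_0=s$.*

*Proof.* By compactness, a path in $V^y$ lies in $V^{y'}$ for all $y'$ near $y$. So any two sections $\sigma_h,\sigma_{h'}$ agree on an open set, and these sections define an étale topology.

To check continuity of the action at $(g_0,\sigma_h(y_0))$, choose a ball $N$ around $0$ and a neighbourhood $W$ of $y_0$ with $(h+N)W\subseteq V$. For $g\in g_0+N$ and $y\in W$ we have $\sigma_h(y)=\sigma_{h+g-g_0}(y)$. Hence $g\,\sigma_h(y)=\sigma_{h-g_0}(gy)$, which is continuous in $(g,y)$.

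The map $h\mapsto(-h)\,s(hy)$ is continuous from $V^y$ to the discrete stalk $\mathcal F_y$, so it is constant on components. Thus $\hat s(\sigma_h(y))=(-h)\,s(hy)$ is well defined. It is continuous and equivariant. ∎

Let $\Delta^k$ be the closed unit ball of $\mathbb R^k$. A space is *weakly contractible* if, for every $k\ge0$, every continuous map into it from $\partial\Delta^k$ extends to $\Delta^k$. For $k=0$ this says that it is nonempty.

Let $A$ be a $T$-model in $\mathrm{Sh}_{\mathbb H}(X)$. A *chart* $(U,\varphi,a)$ consists of an open $U\subseteq X$, a geometric formula $\varphi$, and a section $a:U\to[\![\varphi]\!]$, such that
$$\mathrm{Ret}(b)=\{g\in\mathbb H: gb\in a(U)\}$$
is weakly contractible for every $b\in[\![\varphi]\!]$.

We say $A$ has *enough charts* if the following holds. Given a section $s$ of a finite, possibly empty, product of sorts over a neighbourhood $V$ of $x$, there is a chart $(U,\varphi,a)$ with $x\in U\subseteq V$ such that every coordinate of $s|_U$ is a coordinate of $a$.

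**Proposition 3.** *If $A$ has enough charts, it satisfies (b) and (c).*

*Proof.* For a chart, the fibre of $\hat a:L_U\to[\![\varphi]\!]$ over $b$ is $\pi_0\mathrm{Ret}(b)$. So $\hat a$ is an isomorphism, and Lemma 2 gives:
$$\text{every section of an equivariant sheaf $\mathcal F$ over $U$ equals $f\circ a$ for a morphism $f:[\![\varphi]\!]\to\mathcal F$.}\tag{1}$$
The domains of charts form a basis, so (c) follows.

Let $W$ be a subobject of a product of sorts, and let $c\in W$. Take a local section $s$ of $W$ through $c$. Take a chart around its base point with $s|_U=\mathrm{pr}\circ a$, where $\mathrm{pr}$ selects coordinates. Since $\mathbb H\,a(U)=[\![\varphi]\!]$, the definable subobject $\mathrm{pr}[\![\varphi]\!]=\mathbb H\,s(U)$ contains $c$ and lies in $W$. So $W$ is a union of definable subobjects, hence definable. ∎

## 3. Charts and cohomology

We use homotopy invariance [KS, §2.7]: if $C$ is contractible, the projection $C\times Z\to Z$ induces isomorphisms on cohomology with coefficients in any abelian sheaf on $Z$. The next lemma is a Vietoris-type statement in the spirit of [BM2].

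**Lemma 4.** *Let $W\subseteq\mathbb H\times Z$ be open, with all slices $W_z$ weakly contractible. Then the projection $q:W\to Z$ induces isomorphisms $H^n(Z,\mathcal F)\cong H^n(W,q^*\mathcal F)$.*

*Proof.* Since $q^*$ is exact, it suffices to treat an injective sheaf $\mathcal I$. Cover $W$ by boxes $C_j\times V_j\subseteq W$, with $C_j$ an open ball and $V_j$ open. For a tuple $J=(j_0,\dots,j_n)$, let $C_J$ and $V_J$ be the intersections. If $C_J\neq\emptyset$, it is convex, so
$$H^*(C_J\times V_J,q^*\mathcal I)=H^*(V_J,\mathcal I),$$
which vanishes in positive degrees.

Thus $H^*(W,q^*\mathcal I)$ is computed by the Čech complex $\mathrm{Hom}(N_\bullet,\mathcal I)$. Here $N_n=\bigoplus_{C_J\ne\emptyset}\mathbb Z_{V_J}$, with $\mathbb Z_{V_J}$ the extension by zero. The stalk of $N_\bullet$ at $z$ is the chain complex of the nerve of the convex open cover $\{C_j:z\in V_j\}$ of $W_z$. By the nerve theorem it has the homology of a point. So $N_\bullet$ resolves $\mathbb Z$, and injectivity of $\mathcal I$ gives the result. ∎

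**Proposition 5.** *If $A$ has enough charts, the forgetful functor $\pi^*:\mathrm{Sh}_{\mathbb H}(X)\to\mathrm{Sh}(X)$ is fully faithful and induces isomorphisms on cohomology.*

*Proof.* Let $f$ be any sheaf map between equivariant sheaves. The map $g\mapsto(-g)f(gc)$ is continuous from $\mathbb H$ to a stalk, hence constant. So $f$ is equivariant, and $\pi_*\pi^*\cong\mathrm{id}$.

By the Leray spectral sequence, it remains to prove $R^n\pi_*\pi^*\mathcal F=0$ for $n>0$. This is the sheaf associated to $C\mapsto H^n(C,\mathcal F)$, the cohomology of the étale space $C$ with coefficients in the pullback of $\mathcal F$.

We claim that $a^*:H^n([\![\varphi]\!],\mathcal F)\to H^n(U,\mathcal F)$ is bijective for every chart. Define $m:\mathbb H\times U\to[\![\varphi]\!]$ by $m(g,u)=(-g)a(u)$. Then $(g,u)\mapsto(g,m(g,u))$ is a homeomorphism onto the open set $\{(g,b):g\in\mathrm{Ret}(b)\}$. By Lemma 4, $m^*$ is bijective on cohomology. The action identifies $m^*\mathcal F$ with the pullback of $\mathcal F|_U$ along the projection. So restriction to $\{0\}\times U$ is also bijective. Since $a=m(0,-)$, the claim follows.

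Now take $\xi\in H^n(C,\mathcal F)$ with $n>0$, and $c\in C$. Classes of positive degree vanish locally. So there is a section $s$ through $c$, over the domain of a chart, with $s^*\xi=0$. Write $s=f\circ a$ by (1). The claim gives $f^*\xi=0$. These morphisms $f$ cover $C$, so the associated sheaf vanishes. ∎

## 4. Generic patterns on Hilbert space

Throughout this section, $\Sigma$ is a many-sorted relational signature of size at most $\kappa$, with all arities positive, and $M$ is a $\Sigma$-structure. A *symbol* $\lambda$ is a sort or a relation symbol. Its arity is $n_\lambda$, with $n_\lambda=1$ for sorts.

We give finite products the maximum metric. For $h\in\mathbb H^n$ and $g\in\mathbb H$, write $h+g=(h_1+g,\dots,h_n+g)$. For $I\subseteq\kappa$, let $\mathbb H_I$ be the algebraic span of the basis vectors indexed by $I$. Let $D\subseteq\mathbb H$ be the dense set of finitely supported rational vectors.

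### 4.1 Hedgehogs

The *hedgehog* $J(E)$ of a set $E$ consists of a centre $0$, of height $0$, and points $(m,r)$ with *label* $m\in E$ and *height* $r\in(0,1]$. The distance between two points with the same label is the difference of their heights. Otherwise it is the sum. We regard $[0,1]$ as a hedgehog with one label.

A hedgehog is a real tree of diameter at most $2$. In particular, linearly parametrised geodesics satisfy [BH, II.2.2]
$$\mathrm{dist}(c(t),c'(t))\le(1-t)\,\mathrm{dist}(c(0),c'(0))+t\,\mathrm{dist}(c(1),c'(1)).\tag{2}$$

The following is a variant of McShane's extension theorem.

**Lemma 6.** *Let $Z$ be a metric space, $\delta\ge0$, and $\Gamma_0\subseteq\Gamma\subseteq Z\times J(E)$. Suppose $\Gamma_0$ is the graph of a 1-Lipschitz partial map, and*
$$\mathrm{dist}(y,y')\le\mathrm{dist}(z,z')+\delta\quad\text{for all }(z,y),(z',y')\in\Gamma.\tag{3}$$
*Then $\Gamma_0$ extends to a 1-Lipschitz $f:Z\to J(E)$ with $\mathrm{dist}(f(z),y)\le\delta$ for all $(z,y)\in\Gamma$.*

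*Proof.* First let $\delta=0$. For $m\in E$ put
$$r_m(z)=\sup\big(\{0\}\cup\{r-\mathrm{dist}(z,s):(s,(m,r))\in\Gamma\}\big).$$
Each $r_m$ is 1-Lipschitz. If $m\ne m'$ and $r_m(z),r_{m'}(z')>0$, then (3) and the triangle inequality give $r_m(z)+r_{m'}(z')\le\mathrm{dist}(z,z')$. In particular, at most one $r_m(z)$ is positive. Put $f(z)=(m,r_m(z))$ for that $m$, and $f(z)=0$ if there is none. Then $f$ is 1-Lipschitz, and it extends $\Gamma$ by (3).

Now let $\delta>0$. For each $(z,y)\in\Gamma\setminus\Gamma_0$, attach to $Z$ at $z$ a new edge of length $\delta$, and assign the value $y$ to its free end. Together with $\Gamma_0$ this is a 1-Lipschitz partial map, by (3). Extend it by the first case and restrict to $Z$. ∎

### 4.2 Patterns and tests

For a relation symbol $R$ of sorts $i_1,\dots,i_n$, define $\beta_R:\prod_kJ(M_{i_k})\to[0,1]$ as follows. If all heights are positive and the labels satisfy $R$ in $M$, its value is the least height. Otherwise its value is $0$.

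This function is 1-Lipschitz. Indeed, if $\beta_R(y)=r$ and $\mathrm{dist}(y,y')=t<r$, then $y'$ has the same labels as $y$ and heights at least $r-t$.

An *$M$-pattern* $P$ on $S\subseteq\mathbb H$ consists of 1-Lipschitz maps
$$P_i:S\to J(M_i),\qquad P_R:S^{n_R}\to[0,1],$$
for all sorts $i$ and relation symbols $R$, such that
$$P_R(h)\le\beta_R(P_{i_1}(h_1),\dots,P_{i_n}(h_n)).\tag{4}$$
Any family of 1-Lipschitz maps of this form becomes a pattern by *truncation*: replace $P_R$ by the minimum of the two sides of (4). By Lemma 6 and truncation, a pattern extends to any larger subset of $\mathbb H$.

A *window* $w=(F,\Sigma_0)$ consists of a finite nonempty $F\subseteq\mathbb H$ and a finite subsignature $\Sigma_0$. A *pattern on $w$* is a pattern on $F$ for the $\Sigma_0$-reduct of $M$. These carry the metric
$$\rho(P,Q)=\max\{\mathrm{dist}(P_\lambda(h),Q_\lambda(h)):\lambda\in\Sigma_0,\ h\in F^{n_\lambda}\}.$$
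Since $\beta_R$ is 1-Lipschitz,
$$\text{truncating a family does not increase its $\rho$-distance from a pattern.}\tag{5}$$

If $P$ is defined on $F+g$, let $P^g$ be the pattern on $w$ given by $P^g_\lambda(h)=P_\lambda(h+g)$. Note that $\rho(P^g,P^{g'})\le|g-g'|$.

A *test* is a triple $\tau=(w,Q,\varepsilon)$, with $Q$ a pattern on $w$ and $\varepsilon>0$. For a pattern $P$ on $\mathbb H$, its *return set* is the open set
$$\mathrm{Ret}(P,\tau)=\{g\in\mathbb H:\rho(P^g,Q)<\varepsilon\}.$$
Call $P$ **generic** if $\mathrm{Ret}(P,\tau)$ is weakly contractible for every test $\tau$.

**Lemma 7.** *Every open $\rho$-ball of patterns on $w$ contracts within itself to its centre $Q$.*

*Proof.* Move every value $P_\lambda(h)$ along the linearly parametrised geodesic to $Q_\lambda(h)$. By (2), the maps stay 1-Lipschitz and depend continuously on $P$ and the time. Then truncate, and use (5). ∎

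### 4.3 Filling spheres

This is the main step.

**Lemma 8.** *Let $I\subseteq\kappa$ have infinite complement, and let $P$ be a pattern on $\mathbb H_I$. Let $((F,\Sigma_0),Q,\varepsilon)$ be a test with $F\subseteq\mathbb H_I$. Let $\gamma:\partial\Delta^k\to\mathbb H_I$ be continuous, with $\rho(P^{\gamma(t)},Q)<\varepsilon$ for all $t$.*

*Then there is $I'\supseteq I$ with $I'\setminus I$ finite, an extension $P'$ of $P$ to $\mathbb H_{I'}$, and a continuous extension $\gamma':\Delta^k\to\mathbb H_{I'}$ of $\gamma$, such that $\rho(P'^{\,\gamma'(t)},Q)<\varepsilon$ for all $t$.*

*Proof.* Extend $\gamma$ to a continuous $g:\Delta^k\to\mathbb H_I$. By Lemma 7, extend $t\mapsto P^{\gamma(t)}$ to a continuous family $(Q^t)_{t\in\Delta^k}$ of patterns on the window, with $\rho(Q^t,Q)<\varepsilon$. By compactness, choose $\delta,\eta>0$ such that $\rho(Q^t,Q)<\varepsilon-\delta$ for all $t$, and
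$$|t-t'|<\eta\ \Longrightarrow\ |g(t)-g(t')|+\rho(Q^t,Q^{t'})\le\delta/2.\tag{6}$$
Call $t$ *marginal* if $|t-\theta|<\eta$ for some $\theta\in\partial\Delta^k$.

Add $k+1$ new indices to $I$, so that $\mathbb H_{I'}=\mathbb H_I\oplus\mathbb R^{k+1}$ orthogonally. For $L>0$ put
$$u(t)=L\,(1-|t|)\,(1,t)\in\mathbb R^{k+1}.$$
This map vanishes exactly on $\partial\Delta^k$ and is injective on the interior. By compactness, for large $L$:

- if $|u(t)|<2$, then $t$ is marginal;
- if $|u(t)-u(t')|<2$, then $|t-t'|<\eta$ or both $t$ and $t'$ are marginal.

Fix such an $L$ and put $\gamma'=g+u$. For $\lambda\in\Sigma_0$, let $\Gamma_0$ be the graph of $P_\lambda$, and let
$$\Gamma=\Gamma_0\cup\{(h+\gamma'(t),\,Q^t_\lambda(h)):t\in\Delta^k,\ h\in F^{n_\lambda}\}.$$

We verify (3) for $(z,y),(z',y')\in\Gamma$. Write $z=\bar z+v$ and $z'=\bar z'+v'$, with $\bar z,\bar z'\in\mathbb H_I^{n_\lambda}$ and $v,v'\in\mathbb R^{k+1}$. By orthogonality,
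$$\mathrm{dist}(z,z')\ge\max(\mathrm{dist}(\bar z,\bar z'),|v-v'|).$$
If $|v-v'|\ge2$, then (3) holds because $\mathrm{dist}(y,y')\le2$. Otherwise one of two cases occurs.

*Case 1: the points come from $(t,h)$ and $(t',h')$ with $|t-t'|<\eta$.* By (6),
$$\mathrm{dist}(y,y')\le\mathrm{dist}(h,h')+\rho(Q^t,Q^{t'})\le\mathrm{dist}(\bar z,\bar z')+\delta/2.$$

*Case 2: each point lies in $\Gamma_0$ or has a marginal parameter.* Points with parameter in $\partial\Delta^k$ lie in $\Gamma_0$. So by (6) there is $(z_0,y_0)\in\Gamma_0$ with $\mathrm{dist}(\bar z,z_0)+\mathrm{dist}(y,y_0)\le\delta/2$, and likewise for $(\bar z',y')$. As $P_\lambda$ is 1-Lipschitz, $\mathrm{dist}(y,y')\le\mathrm{dist}(\bar z,\bar z')+\delta$.

So (3) holds. Apply Lemma 6 to each $\lambda\in\Sigma_0$, take any 1-Lipschitz extensions for the other symbols, and truncate. The resulting pattern $P'$ extends $P$. By (5), $\rho(P'^{\,\gamma'(t)},Q^t)\le\delta$, and hence $\rho(P'^{\,\gamma'(t)},Q)<\varepsilon$. ∎

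### 4.4 Existence of generic patterns

A *configuration* $x$ on $S\subseteq\mathbb H$ is a family of 1-Lipschitz maps $x_\lambda:S^{n_\lambda}\to[0,1]$ with $x_R(h)\le\min_kx_{i_k}(h_k)$. Configurations on windows are defined likewise. The heights of a pattern form a configuration.

To a configuration $z$ on a window we attach a formula $\varphi_z$. It has a variable $v_{i,h}$ of sort $i$ for each $(i,h)$ with $z_i(h)>0$. It is the conjunction of

- $v_{i,h}=v_{i,h'}$, whenever $|h-h'|<z_i(h)+z_i(h')$;
- $R(v_{i_1,h_1},\dots,v_{i_n,h_n})$, whenever $z_R(h)>0$.

Directly from the definitions,
$$\text{the $M$-patterns with heights $z$ are exactly the pairs $(z,b)$ whose labels $b$ satisfy $M\models\varphi_z(b)$.}\tag{7}$$

For each window with $F\subseteq D$, only finitely many formulas-in-context $\varphi_z$ occur. For each of them, choose a countable dense subset of the configurations giving that formula. A test $(w,(z,b),\varepsilon)$ is *basic* if $F\subseteq D$, $z$ is one of the chosen configurations, and $\varepsilon$ is rational. By (7), the patterns used in basic tests are $\rho$-dense among the patterns on such a window.

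For each $k$ and each finite $I\subseteq\kappa$, choose a countable uniformly dense set of continuous maps $\partial\Delta^k\to\mathbb H_I$. Let $\mathcal C_k$ be the union of these sets over $I$. It has size at most $\kappa$ and is uniformly dense in the continuous maps $\partial\Delta^k\to\mathbb H$.

**Lemma 9.** *A pattern $P$ on $\mathbb H$ is generic if and only if, for each basic test $\tau$ and each $k$, every $\gamma\in\mathcal C_k$ with image in $\mathrm{Ret}(P,\tau)$ extends to $\Delta^k\to\mathrm{Ret}(P,\tau)$.*

*Proof.* Assume the condition. Any sphere in an open subset of $\mathbb H$ is linearly homotopic, within that subset, to a member of $\mathcal C_k$. So return sets of basic tests are weakly contractible.

Let $\tau=((F,\Sigma_0),Q,\varepsilon)$ be any test, and let $\gamma:\partial\Delta^k\to\mathrm{Ret}(P,\tau)$. Choose $\theta\in(0,\varepsilon)$ with $\rho(P^{\gamma(t)},Q)<\varepsilon-\theta$ for all $t$. Extend $Q$ to $\mathbb H$. Choose a finite $F'\subseteq D$ within Hausdorff distance $\theta/16$ of $F$. Choose a pattern $Q'$ of a basic test on $w'=(F',\Sigma_0)$ within $\theta/8$ of $Q|_{F'}$.

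For every $g$, the distance $\rho(P^g,Q)$ computed on $F$ and the distance $\rho(P^g,Q')$ computed on $F'$ differ by at most $\theta/4$. Take a rational $\varepsilon'\in(\varepsilon-3\theta/4,\ \varepsilon-\theta/4)$. Then
$$\gamma(\partial\Delta^k)\subseteq\mathrm{Ret}(P,(w',Q',\varepsilon'))\subseteq\mathrm{Ret}(P,\tau),$$
so $\gamma$ extends. The converse is immediate. ∎

**Proposition 10.** *If $|M|\le\kappa$, there is a generic $M$-pattern on $\mathbb H$.*

*Proof.* There are at most $\kappa$ triples $(\tau,k,\gamma)$ with $\tau$ basic and $\gamma\in\mathcal C_k$. List them in order type $\kappa$. We build an increasing chain of patterns on subspaces $\mathbb H_I$, starting with the zero pattern on $\{0\}$ and taking unions at limits.

To treat $(\tau,k,\gamma)$, add finitely many indices so that $\mathbb H_I$ contains the window and the image of $\gamma$, and extend the pattern. The pattern on $\mathbb H_I$ now determines whether $\gamma$ will lie in the return set. If it will, apply Lemma 8.

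Each step adds finitely many indices. So $|I|<\kappa$ at every stage, and the complement of $I$ is infinite. Later steps never change existing values. Finally, extend the union to $\mathbb H$ and apply Lemma 9. ∎

## 5. Proof of Theorem A

Replace function symbols by their graphs. Add a sort axiomatised to be a singleton, and turn propositional symbols into predicates on that sort. This preserves the classifying topos, the bound on the signature, and countability. So we may assume that $\Sigma$ is as in §4. The singleton sort is needed below only in Steps 4 and 6.

**Step 1: the space.** Let $K$ be the set of configurations on $\mathbb H$, with the topology of pointwise convergence. It is compact Hausdorff, and restriction to $D$ embeds it in $[0,1]^\kappa$. The action $(gx)_\lambda(h)=x_\lambda(h+g)$ is jointly continuous by the Lipschitz condition.

Define a $\Sigma$-structure $A$ in $\mathrm{Sh}_{\mathbb H}(K)$. The sort $i$ is interpreted as $L_{V_i}$, where $V_i=\{x:x_i(0)>0\}$. Its stalk at $x$ is $\pi_0\{x_i>0\}$. The relation $R$ is interpreted as the invariant open set
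$$\{(\sigma_{h_1}(x),\dots,\sigma_{h_n}(x)):x_R(h)>0\}.$$
Write $A(x)$ for the stalk structure at $x$.

If $h$ and $h'$ lie in different components of $\{x_i>0\}$, the segment between them contains a zero of $x_i$. Hence
$$\sigma_h(x)\ne\sigma_{h'}(x)\ \Longrightarrow\ x_i(h)+x_i(h')\le|h-h'|.\tag{8}$$
So labelling each $h$ by its own component gives an $A(x)$-pattern $P(x)$ with heights $x$. Define
$$X_T=\{x\in K: A(x)\models T\text{ and }P(x)\text{ is generic}\}.$$
This is an invariant subspace, Tychonoff of weight at most $\kappa$. The structure $A$ restricts to a $T$-model on it.

**Step 2: every $T$-model $M$ of size at most $\kappa$ is isomorphic to a stalk.** Take a generic $M$-pattern $P$, with heights $x$. Labels are locally constant on $\{x_i>0\}$. By (4) they induce a homomorphism $e:A(x)\to M$.

For $m\in M_i$, consider the test with $F=\{0\}$, $\Sigma_0=\{i\}$, $Q_i(0)=(m,1)$ and $\varepsilon=1$. Its return set is the set of points labelled $m$. This set is nonempty and connected, so $e$ is bijective.

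Suppose $M\models R(m_1,\dots,m_n)$. Choose $h_1,\dots,h_n$ at mutual distance at least $2$, and take the window consisting of these points, $R$, and its sorts. Put $Q_{i_k}(h_k)=(m_k,1)$ and $Q_R(h)=1$, with all other values $0$. For $g$ in the return set with $\varepsilon=1$, we have $x_R(h+g)>0$, and the labels of $h+g$ are $m_1,\dots,m_n$.

So $e$ is an isomorphism carrying $P(x)$ to $P$, and $x\in X_T$.

Every geometric formula is equivalent to a disjunction of finitary formulas. By Löwenheim–Skolem, $T$ therefore has enough models of size at most $\kappa$, as in [F, §2.1]. So condition (a) of Lemma 1 holds.

**Step 3: there are enough charts.** Let $s$ be a section of a product of sorts over a neighbourhood $V$ of $x\in X_T$. After shrinking $V$, each coordinate of $s$ is a section $\sigma_h$ of some sort $i$. Choose a window $w$ containing all these $h$ and $i$, and put $z=x|_w$. By enlarging $w$ and taking $\varepsilon>0$ small, arrange that
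$$U=\{y\in X_T:\text{every value of $y|_w$ differs from that of $z$ by less than }\varepsilon\}\subseteq V.$$
Also take $\varepsilon$ less than every positive value of $z$, and $2\varepsilon$ less than every positive number of the form $z_i(h)+z_i(h')-|h-h'|$.

For $y\in U$, let $a(y)$ assign $\sigma_h(y)$ to the variable $v_{i,h}$ of $\varphi_z$. By the choice of $\varepsilon$ and (8), $a$ is a section of $[\![\varphi_z]\!]$. Its coordinates include those of $s|_U$.

Now let $y\in X_T$ be arbitrary, and let $b$ satisfy $\varphi_z$ in $A(y)$. By (7), $Q=(z,b)$ is an $A(y)$-pattern on $w$. If $z_i(h)>0$, every point at distance less than $\varepsilon$ from $Q_i(h)$ has label $b_{i,h}$. If $z_i(h)=0$, the distance from $Q_i(h)$ is the height. Therefore
$$\rho(P(y)^g,Q)<\varepsilon\iff\big(gy\in U\text{ and }\sigma_{h+g}(y)=b_{i,h}\text{ for all variables }v_{i,h}\big)\iff gb\in a(U).$$
So $\mathrm{Ret}(b)$ is a return set of the generic pattern $P(y)$, and $(U,\varphi_z,a)$ is a chart.

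Lemma 1 and Propositions 3 and 5 now give assertions 1 and 2.

**Step 4: the action is free.** Let $x\in X_T$ and $g\ne0$. Let $i$ be the singleton sort, $m$ its element, and $r=\min(1,|g|)$. Consider the test with $F=\{0,g\}$, $\Sigma_0=\{i\}$, $Q_i(0)=(m,r)$, $Q_i(g)=0$ and $\varepsilon=r/2$. Any $h$ in its return set satisfies $x_i(h)>r/2>x_i(h+g)$. So $gx\ne x$.

**Step 5: the countable case.** Let $T$ be countable and $\kappa=\aleph_0$. Then $K$ is compact metrizable. For open $O_1,O_2\subseteq K$, the condition "$x\in O_1\Rightarrow x\in O_2$" defines a $G_\delta$ set. We show that $X_T$ is defined by countably many such conditions.

Every element of $A(x)$ is $\sigma_\ell(x)$ for some $\ell\in D$. For a tuple $\ell$ from $D$ and a geometric formula $\varphi$, let $O(\varphi,\ell)$ be the open set where the tuple $\sigma_\ell(x)$ is defined and satisfies $\varphi$. An axiom $\varphi\vdash\psi$ holds in $A(x)$ exactly when $x\in O(\varphi,\ell)\Rightarrow x\in O(\psi,\ell)$ for all $\ell$.

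For genericity, fix the data $w,z,\varepsilon$ of a basic test, a tuple $\ell$ from $D$ indexed by the variables of $\varphi_z$, and $\gamma\in\mathcal C_k$. There are countably many such choices. Put $O=O(\varphi_z,\ell)$ and
$$W=\{(x,g)\in O\times\mathbb H:\rho\big(P(x)^g,(z,\sigma_\ell(x))\big)<\varepsilon\}.$$
This set is open. The conditions coming from relation symbols are strict inequalities between continuous functions. The condition at a sort $i$ and a point $h$ says that either

- $x_i(h+g)+z_i(h)<\varepsilon$, or
- $x_i(h+g)$ and $z_i(h)$ are positive and differ by less than $\varepsilon$, and $\sigma_{h+g}(x)=\sigma_{\ell_{i,h}}(x)$.

The last equality is an open condition, because $\sigma_{h+g}(x)=(-g)\sigma_h(gx)$ is continuous in $(x,g)$ and equality is open in an étale space.

Let $O_1$ be the set of $x\in O$ with $\gamma(\partial\Delta^k)\subseteq W_x$. Let $O_2$ be the set of $x\in O$ for which $\gamma$ extends to $\Delta^k\to W_x$. Both are open, by compactness of the sphere and the ball. By Lemma 9, $P(x)$ is generic exactly when $x\in O_1\Rightarrow x\in O_2$ for all choices of the data. So $X_T$ is $G_\delta$ in $K$, hence Polish.

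**Step 6: morphisms.** Let $f:\mathcal E'\to\mathcal E$ be a geometric morphism between topoi with enough points. Write $\mathcal E=\mathbf{Set}[T]$, with $T$ normalised as above and universal model $N$. Expand $f^*N$ by new sorts naming a generating set of $\mathcal E'$, and by new relation symbols naming all subobjects of nonempty finite products of sorts. Let $T'$ be the geometric theory of the expansion.

By Lemma 1, $\mathcal E'\simeq\mathbf{Set}[T']$; subobjects of $1$ are definable through the singleton sort. Take $\kappa$ at least the size of the new signature. A reduct of a generic pattern is generic. So forgetting the new coordinates gives a continuous equivariant map $X_{T'}\to X_T$. It pulls the universal $T$-model back to the reduct of the universal $T'$-model, so it induces $f$. ∎

## 6. Proof of Theorem B

Let $B$ be the space of Step 1 for the empty single-sorted theory, with no singleton sort added, and let $A$ be its sheaf of components. By Steps 2 and 3, $A$ has enough charts, and every set of size at most $\kappa$ is in bijection with a stalk. All stalks have size at most $\kappa$.

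We may present objects of $\mathbf{Th}$ by relational signatures, now of any size and allowing nullary symbols. A morphism $T\to T'$ assigns to each $n$-ary relation symbol a formula in $n$ variables, up to $T'$-provable equivalence, so that axioms become theorems.

**The functors.** Put
$$\mathrm{Mod}\,T=\{(d,M):d\in B,\ M\text{ a $T$-model with underlying set }A(d)\},$$
with projection $p$ to $B$. Its topology is generated by the preimages of open sets of $B$ and by the sets
$$\langle R,h\rangle=\{(d,M):\text{all }d(h_j)>0\text{ and }M\models R(\sigma_{h_1}(d),\dots,\sigma_{h_n}(d))\}.$$
The group acts by transport of structure. We have $g(d,M)\in\langle R,h\rangle$ exactly when $(d,M)\in\langle R,h+g\rangle$. If $d_0(h_j+g_0)>0$, then $\sigma_{h_j+g}(d)=\sigma_{h_j+g_0}(d)$ for $(g,d)$ near $(g_0,d_0)$. So the action is continuous. Interpretations act by taking reducts.

For an equivariant $p:Y\to B$, let $\mathrm{Form}\,Y$ have a relation symbol for each subobject of each $(p^*A)^n$, and all true geometric sequents as axioms. Maps over $B$ act by pullback of subobjects. The stalks are enough models, so $\mathrm{Form}\,Y\in\mathbf{Th}_\kappa$.

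**The adjunction.** A function $Y\to\mathrm{Mod}\,T$ over $B$ equips each stalk of $p^*A$ with a $T$-model structure. The function is continuous and equivariant exactly when each relation is an invariant open subset of the corresponding $(p^*A)^n$. Such data are exactly a morphism $T\to\mathrm{Form}\,Y$. This bijection is natural in $T$ and $Y$.

**The counit.** Let $T\in\mathbf{Th}_\kappa$. Every $T$-model of size at most $\kappa$ is isomorphic to a stalk of the tautological model on $\mathrm{Mod}\,T$. So that model satisfies (a). We show that it has enough charts.

Consider a basic neighbourhood $p^{-1}(V)\cap\bigcap_j\langle R_j,h^j\rangle$ of $(d,M)$, and a section $s$ over it. We may assume that the coordinates of $s$ have the form $\sigma_h\circ p$. Choose a chart $(U,\varphi,a)$ of $B$ with $d\in U\subseteq V$, whose coordinates include $\sigma_h$ for every $h$ occurring in $s$ or in some $h^j$.

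Let $\psi$ be the conjunction of the $R_j$, applied to the corresponding variables. Put
$$U'=\{(d',M'):d'\in U,\ M'\models\psi(a(d'))\}.$$
Transport of structure preserves $\psi$. So every return set of $(U',\varphi\wedge\psi,a\circ p)$ is a return set of $(U,\varphi,a)$, and we have the required chart.

By Proposition 3 and Lemma 1, $\mathrm{Sh}_{\mathbb H}(\mathrm{Mod}\,T)\simeq\mathbf{Set}[T]$. Conditions (a) and (b) say that $T\to\mathrm{Form}\,\mathrm{Mod}\,T$ is an isomorphism.

**The unit.** The unit at $Y$ induces the morphism $\mathrm{Sh}_{\mathbb H}(Y)\to\mathbf{Set}[\mathrm{Form}\,Y]$ that classifies the tautological model. Conditions (a) and (b) hold by definition. So the unit is a Morita equivalence exactly when the subobjects of powers of $p^*A$ generate. We show that this is equivalent to (S).

Put $a=(\sigma_{h_j}\circ p)_j$, and let $\sigma_0$ denote the canonical section of $L_V$. The implication in (S) reads
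$$g\,a(z)=a(gz)\ \Longrightarrow\ g\,\sigma_0(z)=\sigma_0(gz)\qquad(z,gz\in U).\tag{9}$$

If (9) holds, then $g\,a(z)\mapsto g\,\sigma_0(z)$ is a well-defined morphism from the subobject $\mathbb H\,a(U)\subseteq(p^*A)^n$ to $L_V$. Its image contains $\sigma_0(y)$. So under (S) such morphisms cover $L_V=\mathbb H\,\sigma_0(V)$. The sheaves $L_V$ generate by Lemma 2, hence so do the subobjects of powers of $p^*A$.

Conversely, suppose those subobjects generate. Then $\sigma_0(y)=f(c)$ for some subobject $C\subseteq(p^*A)^n$, some morphism $f:C\to L_V$ and some $c\in C$. On a small neighbourhood $U\subseteq V$ of $y$, there is a section $a=(\sigma_{h_j}\circ p)_j$ of $C$ through $c$ with $f\circ a=\sigma_0$. Equivariance of $f$ gives (9).

In particular, $\mathrm{Mod}\,T$ satisfies (S) for $T\in\mathbf{Th}_\kappa$, so the adjunction restricts as stated. ∎

## 7. Proof of Theorem C

**Part 1.** One direction is Theorem A. For the other, let $X$ be a Polish $\ell^2$-space with a countable basis $\mathcal V$. The sheaves $L_V$, for $V\in\mathcal V$, generate. They are second countable, being covered by the sections $\sigma_h$ with $h\in D$. We use three facts:

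- Second countable étale spaces over Polish spaces are quasi-Polish [C2, §4].
- Open continuous $T_0$ images of quasi-Polish spaces are quasi-Polish [dB].
- The frame of open sets of a quasi-Polish space is countably presented [Hk].

Let $C$ be a finite product of the $L_V$. Its subobjects form the topology of the $T_0$ quotient of $C/\ell^2$, so this frame has a countable presentation.

Take the members of $\mathcal V$ as sorts, and the generators of these presentations as relation symbols. A *normal form* in a context is a disjunction of finite conjunctions of generators for that context. As axioms, take the relations of the presentations, together with one true equivalence to a normal form for:

- each atomic formula in context;
- each formula $\exists v\,\theta$, where $\theta$ is a finite conjunction of generators.

This theory is countable. By induction, every formula is provably equivalent to a normal form. True sequents between normal forms follow from the presentations. So Lemma 1 applies.

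**Part 2.** Let $s$ be a section over $U\ni x$ of an equivariant sheaf. By continuity there are an open subgroup $N$ and an open $U_0$, with $x\in U_0\subseteq U$, such that $N\,s(U_0)\subseteq s(U)$. Then $s$ is $N$-equivariant on $U_1=NU_0$. So $(y,gN)\mapsto g\,s(g^{-1}y)$ is a morphism from
$$\{(y,gN):g^{-1}y\in U_1\}\subseteq X\times G/N$$
whose image contains $s(x)$. Its domain is decidable, that is, has complemented diagonal. Hence $\mathrm{Sh}_G(X)$ is generated by decidable objects.

The object classifier is the category of functors $\mathbf{FinSet}\to\mathbf{Set}$. A decidable functor sends $2\to1$ to an injection, so it identifies the two maps $1\to2$. The latter property passes to coproducts and quotients. It fails for the inclusion functor, so decidable objects do not generate.

**Part 3.** Suppose that $\mathrm{Sh}_G(X)$ is the object classifier, with generic object $A$. Fix $x\in X$ and a compact symmetric neighbourhood $C$ of the identity. No element of the compact set $C^2\setminus\operatorname{int}C$ fixes $x$. Since $X$ is Hausdorff, there is an open $U\ni x$ disjoint from all its translates by that set.

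So the pairs $(g,y)$ with $g\in\operatorname{int}C$ and $y,gy\in U$ form an open subgroupoid. Moerdijk's construction (see [F, §3.1]) gives an equivariant sheaf with a section $s$ over $U$ such that $g\,s(y)=s(gy)$ exactly on this subgroupoid. The powers of $A$ generate. So over some nonempty open $U_1$, the section $s$ lifts to a section $a$ of some $A^n$. Then $g\,a(y)=a(gy)$ implies $g\in C$.

Let $y\in U_1$ and $c\in A_y$. Extend $c$ to a section $t$ over an open $U_2\subseteq U_1$. Choose an open $U_3\ni y$ in $U_2$ and a neighbourhood $V$ of the identity with $V^{-1}V\,t(U_3)\subseteq t(U_2)$. Put $W=G\cdot(a,t)(U_3)\subseteq A^{n+1}$.

For $y_0\in U_3$, every element of $W$ over $a(y_0)$ has the form $g\,(a,t)(g^{-1}y_0)$ with $g\in C$. Two such $g$ in the same left translate of $V$ give the same element. By compactness of $C$, the fibres of $W\to A^n$ have uniformly bounded finite size.

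This bound is a geometric sequent, so it holds in all sets. The subobject $W$ is defined by a disjunction of conjunctions of equations. Each disjunct must therefore equate the last variable with an earlier one. So $c$ is an entry of $a(y)$.

Hence the consistent formula $\psi$ defining $G\,a(U_1)$ satisfies $\psi(\vec v)\vdash_{\vec v,v'}\bigvee_jv'=v_j$. But a consistent geometric formula of pure equality is satisfiable in an infinite set, where this sequent fails. This is a contradiction.

**Part 4.** Let $Y$ be Hausdorff and not first countable. Suppose $\mathrm{Sh}(Y)\simeq\mathrm{Sh}_G(X)$. Since $Y$ is sober, there is an invariant continuous map $q:X\to Y$ such that $q^{-1}$ is a bijection from the open sets of $Y$ to the invariant open sets of $X$. Points of $Y$ are closed, so $q$ is surjective. It is open because $q(U)=q(GU)$. Open continuous surjections preserve first countability, so $X$ is not metrizable. ∎
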